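\documentclass[reqno]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate,1]{leftmargin=.45in,label=(\alph*)}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theoremintro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\nc}{\newcommand}
\nc{\rmkend}{\hfill$\triangledown$}
\nc{\ten}{\otimes}
\nc{\ol}{\overline}
\nc{\g}{\mathfrak g}
\nc{\kk}{\Bbbk}
\nc{\bK}{\mathbb K}
\nc{\bF}{\mathbb F}
\nc{\bZ}{\mathbb Z}
\nc{\bC}{\mathbb C}
\nc{\cA}{\mathcal A}
\nc{\cB}{\mathcal B}
\nc{\cC}{\mathcal C}
\nc{\cD}{\mathcal D}
\nc{\cH}{\mathcal H}
\nc{\cL}{\mathcal L}
\nc{\cO}{\mathcal O}
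\nc{\cS}{\mathcal S}
\nc{\aI}{\widehat I}
\nc{\aQ}{\widehat{\mathsf Q}}
\nc{\sP}{\mathsf P}
\nc{\Pcl}{\mathsf P_{\mathrm{cl}}}
\nc{\sA}{\mathsf A}
\nc{\sY}{\mathsf Y}
\nc{\sm}{\mathsf m}
\nc{\sh}{\mathsf h}
\nc{\rK}{\mathbf K}
\nc{\rR}{\mathbf R}
\nc{\bc}{\mathbf c}
\nc{\Ins}{\widehat I_{\mathrm{ns}}}
\nc{\Uk}{U_v(\mathfrak k)}
\nc{\Ups}{\Upsilon}
\nc{\op}{\mathrm{op}}
\nc{\fs}[1]{[\![#1]\!]}
\nc{\ls}[1]{(\!(#1)\!)}
\nc{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\hgt}{ht}

\title[K-matrices at roots of unity and on reducible modules]{Trigonometric K-matrices at roots of unity and on reducible representations of quantum affine algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

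\begin{document}

\begin{abstract}
Appel and Vlaar proved that a quantum affine symmetric pair produces a trigonometric solution of Cherednik's generalized reflection equation on a finite-dimensional module, provided that the module is irreducible and $q$ is not a root of unity. We determine how far these hypotheses can be removed. Working with divided powers, we prove the result for irreducible modules for every nonzero $q$, in any characteristic. In characteristic zero, we prove that it holds for all finite-dimensional modules if and only if the quantum Cartan matrix is invertible at every power of $q$. The remaining values of $q$ form an explicit set of roots of unity, and they are exactly the poles of the quasi-K-matrix.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Integrable boundary conditions are governed by the reflection equation of Cherednik \cite{Che84} and Sklyanin \cite{Skl88}. Its generalized form \cite{Che92} is
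\begin{equation}\label{eq:CRE}
\rR^{--}(\tfrac wz)_{21}\,\rK(w)_2\,\rR^{-+}(zw)\,\rK(z)_1
=\rK(z)_1\,\rR^{-+}(zw)_{21}\,\rK(w)_2\,\rR^{++}(\tfrac wz).
\end{equation}
Here the coefficients are operators on $V\ten V$ subject to Yang--Baxter equations, and the unknown \emph{K-matrix} $\rK(z)$ is an invertible operator on the finite-dimensional space $V$. A solution is \emph{trigonometric} if it is rational in $z$.

\subsection{}
Let $\g$ be a complex simple Lie algebra. Building on \cite{BW18,BK19}, Appel and Vlaar attached a universal K-matrix to each quantum symmetric pair (QSP) subalgebra of the untwisted quantum affine algebra $U_q(\widehat\g)$ \cite{AV22a}. In \cite[Thm.~2]{AV22b} they showed that its action on a finite-dimensional module $V$ is proportional to a trigonometric solution of \eqref{eq:CRE}, under two hypotheses:
\begin{enumerate}[label=(\roman*)]
\item the ground field has characteristic zero and $q$ is not a root of unity;
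\item $V$ is irreducible.
\end{enumerate}
Their proof needs both. Rationality is deduced from Schur's lemma. At a root of unity the universal K-matrix can have a pole, already on the vector representation of $U_q(\widehat{\mathfrak{sl}}_2)$ (Example~\ref{ex:pole}).

The trigonometric tensor K-matrices of \cite{AV24} are also obtained for generic $q$ under irreducibility assumptions, and the abelian K-matrices of Appel, Li, Prze\'zdziecki and Vlaar \cite{ALPV26} are constructed for $|q|\neq1$. Quantum symmetric pairs at roots of unity are studied in \cite{KY20,BS21,SZ26}. To our knowledge, no general construction of trigonometric K-matrices is available when (i) or (ii) fails.

\subsection{}
In this paper $\kk$ is an algebraically closed field of any characteristic and $q\in\kk^\times$ is arbitrary. We write $U$ for the quantum affine algebra over $\kk$ in Lusztig's divided power form. For every generalized Satake diagram and all admissible parameters, we define a QSP subalgebra with divided powers $\cB\subset U$. It comes with an involution $\psi$ of $U$, the \emph{twisting operator}. We denote by $V^\psi$ the pullback of $V$ through $\psi$, and by $V(z)$ the spectral shift of $V$. Under (i), this is the setting of \cite{AV22b} (Remarks~\ref{rmk:gauge} and \ref{rmk:generic}).

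Our first result removes hypothesis (i).

\begin{theoremintro}\label{thm:A}
For every $q\in\kk^\times$ and every irreducible finite-dimensional $U$-module $V$, the space of $\cB$-intertwiners $V(z)\to V^\psi(z^{-1})$ is spanned over $\kk(z)$ by an invertible operator $\rK_V(z)$. This operator solves \eqref{eq:CRE}, with coefficients given by trigonometric R-matrices of the pairs $(V^\psi,V^\psi)$, $(V^\psi,V)$ and $(V,V)$.
\end{theoremintro}

\subsection{}\label{ss:regular}
Whether hypothesis (ii) can be removed depends on $q$. Let $(a_{ij})_{i,j\in I}$ be the Cartan matrix of $\g$, with coprime symmetrizing integers $\epsilon_i$. The quantum Cartan matrix $C(v)$ has entries
\[
C_{ij}(v)=\frac{v^{\epsilon_ia_{ij}}-v^{-\epsilon_ia_{ij}}}{v^{\epsilon_i}-v^{-\epsilon_i}}=\sum_{e\in\bZ}C_{ij}^e\,v^e\in\bZ[v^{\pm1}].
\]
We call $q$ \emph{regular} if $\det C(q^r)\neq0$ in $\kk$ for all $r\geqslant1$. We call $q$ \emph{singular} if it has finite order $d$ and $\det C(t)=0$ for some $t\in\bC$ with $t^d=1$. The table gives $\det C(v)$ up to a power of $v$, as a polynomial in $u=v^2$. Here $\Phi_n$ is the $n$th cyclotomic polynomial and $\ell<\infty$ is the order of $q^2$.
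\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c}
\g&\det C&q\text{ is singular if and only if}\\ \hline
\mathsf A_n&(u^{n+1}-1)/(u-1)&\gcd(\ell,n+1)>1\\
\mathsf B_n&u^{2n-1}+1&2\mid\ell\\
\mathsf C_n&u^{n+1}+1&\ell/\gcd(\ell,n+1)\text{ is even}\\
\mathsf D_n&(u+1)(u^{n-1}+1)&2\mid\ell\\
\mathsf E_6&\Phi_3(u)\Phi_{12}(u)&3\mid\ell\\
\mathsf E_7&\Phi_2(u)\Phi_{18}(u)&2\mid\ell\\
\mathsf E_8&\Phi_{30}(u)&30\mid\ell\\
\mathsf F_4&\Phi_{18}(u)&18\mid\ell\\
\mathsf G_2&\Phi_{12}(u)&12\mid\ell
\end{array}
\]
Thus $\det C(v)$ is, up to a power of $v$, a product of cyclotomic polynomials $\Phi_n(v)$ with $n$ dividing $2mh^\vee$, where $m=\max\epsilon_i$ and $h^\vee$ is the dual Coxeter number. Hence $q$ is regular whenever it is not a root of unity. Moreover, if $2mh^\vee\neq0$ in $\kk$, then every $q$ is regular or singular.

\begin{theoremintro}\label{thm:B}
If $q$ is regular, the universal K-matrix specializes at $q$. Its action on any finite-dimensional $U$-module $V$ factorizes as
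\[
K_V(z)=G_V(z)\,\rK_V(z),
\]
where $G_V(z)$ is an invertible Laurent series with coefficients in the centre of the image of $U$ in $\End(V)$, and $\rK_V(z)\colon V(z)\to V^\psi(z^{-1})$ is an invertible rational $\cB$-intertwiner. The latter solves \eqref{eq:CRE} with respect to trigonometric R-matrices.
\end{theoremintro}

\begin{theoremintro}\label{thm:C}
If $q$ is singular, then for every QSP subalgebra $\cB$ there is a finite-dimensional $U$-module $V$ with no invertible $\cB$-intertwiner $V(z)\to V^\psi(z^{-1})$.
\end{theoremintro}

The full statements are Theorems~\ref{thm:integral}, \ref{thm:main} and \ref{thm:singular}. In characteristic zero they give a necessary and sufficient condition on $q$, which is the same for all quantum symmetric pairs (Corollary~\ref{cor:iff}).

\subsection{}
The three proofs share one tool: on $V(z)$, the algebra $\cB$ has the same image as $U$, and this remains true over a discrete valuation ring (Corollary~\ref{cor:dense}). For irreducible $V$ under (i), this is the generic irreducibility of \cite[Thm.~3]{AV22b}, which builds on \cite{Bow07,HJ12}. We borrow from \cite{AV22b} the degeneration at $z=0$ and the passage from formal to rational intertwiners.

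It follows that conjugation by the universal K-matrix preserves the integral image algebras, even where the K-matrix has a pole. For R-matrices, a similar phenomenon was found by Reshetikhin \cite{Res95} and Gavarini \cite{Gav01}. On suitable lattices the pole is then confined to a scalar factor, which gives Theorem~\ref{thm:A}.

For Theorem~\ref{thm:B}, we show that the leading coefficient of the lowest pole is a central element, and that no such element exists at regular $q$. The role of $\det C(q^r)$ for the centre of the unrestricted specialization is known from \cite{BK96,Dam96}. Theorem~\ref{thm:C} compares the scalar factors of the R-matrix on different composition factors, an idea used in \cite{EM03} to describe blocks.

\subsection{}
Some questions are left open. When the characteristic divides $2mh^\vee$, a root of unity may be neither regular nor singular, and then we only treat irreducible modules. Theorem~\ref{thm:C} concerns QSP intertwiners and does not exclude solutions of \eqref{eq:CRE} of another origin. We do not consider twisted affine types or cyclic representations of the unrestricted specialization.

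\subsection{Outline}
Section~\ref{s:affine} collects known facts on quantum affine algebras. In Section~\ref{s:qsp} we introduce divided powers in QSP subalgebras. Section~\ref{s:spectral} specializes the universal K-matrix at regular $q$. Theorems~\ref{thm:A} and \ref{thm:B} are proved in Section~\ref{s:trig}. They use the density results of Section~\ref{s:density}, which depends only on Sections~\ref{s:affine} and \ref{s:qsp}. Theorem~\ref{thm:C} is proved in Section~\ref{s:singular}.

\section{Quantum affine algebras with divided powers}\label{s:affine}

This section fixes notation and states the results from the literature that we use. The conventions for the coproduct and the R-matrix are those of \cite{AV22b}.

\subsection{Root data}
Let $\aI=I\sqcup\{0\}$ and let $(a_{ij})_{i,j\in\aI}$ be the extended Cartan matrix of $\g$. The affine root and coroot lattices $\aQ$, $\aQ^\vee$ have bases $\alpha_i$, $h_i$, with $\alpha_j(h_i)=a_{ij}$ and $(\alpha_i,\alpha_j)=\epsilon_ia_{ij}$. We write $\aQ_+$ for the non-negative cone, $\delta$ for the minimal positive imaginary root, $\sh=\hgt(\delta)$, and $c=\sum a_i^\vee h_i$, $a_i^\vee>0$, for the canonical central element.

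Set $\Pcl=\Hom(\aQ^\vee,\bZ)$. The sublattice $\sP=\{\lambda\mid\lambda(c)=0\}$ is the weight lattice of $\g$. It carries a positive definite form, and the reflections $s_i$ $(i\in\aI)$ generate the finite Weyl group on it. An element of $\aQ$ and its image in $\sP$ are denoted by the same letter.

\subsection{Integral forms and modules}
Let $v$ be an indeterminate and $v_i=v^{\epsilon_i}$. The quantum affine algebra has the Drinfeld--Jimbo generators $E_i,F_i$ $(i\in\aI)$ and $K_h$ $(h\in\aQ^\vee)$ \cite[Ch.~3]{Lus94}. Put $K_i=K_{\epsilon_ih_i}$, and $K_\mu=\prod K_i^{m_i}$ for $\mu=\sum m_i\alpha_i$. The coproduct and the Chevalley involution are
\begin{gather*}
\Delta(E_i)=E_i\ten1+K_i\ten E_i,\quad\Delta(F_i)=F_i\ten K_i^{-1}+1\ten F_i,\quad\Delta(K_h)=K_h\ten K_h,\\
\omega(E_i)=-F_i,\qquad\omega(F_i)=-E_i,\qquad\omega(K_h)=K_{-h}.
\end{gather*}
The word \emph{degree} refers to the $\aQ$-grading.

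Let $\cA=\bZ[v^{\pm1/N}]$, where $N$ is an even common denominator of the exponents in the diagonal operators $\Pi$ and $\xi$ defined below. For a commutative $\cA$-algebra $\Lambda$, let $U_\Lambda^\pm$ and $\dot U_\Lambda$ be Lusztig's forms, generated by divided powers $E_i^{(n)},F_i^{(n)}$ and idempotents $1_\lambda$ $(\lambda\in\Pcl)$ \cite[Chs.~23, 31]{Lus94}. Multiplication $U^+_\Lambda\ten U^-_\Lambda\to\dot U_\Lambda1_\lambda$ is bijective, and
\begin{equation}\label{eq:comm}
F_i^{(b)}E_i^{(a)}1_\lambda=\sum_{t\geqslant0}\qb{b-a-\lambda(h_i)}{t}_iE_i^{(a-t)}F_i^{(b-t)}1_\lambda .
\end{equation}
We work in the unital algebra $U_\Lambda=\prod_\lambda\dot U_\Lambda1_\lambda$, which contains $U_\Lambda^\pm$ and acts on all weight modules. The automorphisms $T_i=T''_{i,1}$ are defined over $\cA$. On integrable modules they are implemented by braid operators $S_i$ \cite[Ch.~41]{Lus94}.

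Let $\cC_\Lambda$ be the category of weight modules with weights in $\sP$ which are free of finite rank over $\Lambda$. We set $U=U_\kk$ and $\cC=\cC_\kk$, and a \emph{finite-dimensional $U$-module} is an object of $\cC$. For $V\in\cC_\Lambda$ with action $\pi_V$, put
\[
A_V=\pi_V(U_\Lambda)\subseteq\End_\Lambda(V).
\]
The principal grading shift $\Sigma_z$ multiplies elements of degree $\mu$ by $z^{\hgt(\mu)}$. The module $V(z)$ has action $\pi_{V,z}=\pi_V\circ\Sigma_z$. If $\Lambda$ is a field and $z$ an indeterminate, we regard it as an object of $\cC_{\Lambda(z)}$. For a coproduct $\Delta'$ we write $\Delta'_z=(\id\ten\Sigma_z)\circ\Delta'$.

\subsection{Lifting to a generic parameter}\label{ss:lift}
Fix $q^{1/N}\in\kk$. Let $\cO$ be a complete discrete valuation ring of characteristic zero with residue field $\kk$, such as a power series ring or a ring of Witt vectors. Let $\hbar$ be a uniformizer and $\bK$ the fraction field. Among the uncountably many lifts of $q^{1/N}$ we choose one that is transcendental over $\mathbb Q$ and call it $v^{1/N}$. Thus $\cA\subset\cO$. We may replace $\cO$ by its integral closure in a finite extension of $\bK$.

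An element of $U_\bK$ is \emph{integral} if it lies in $U_\cO$, and similarly for tensors and, termwise, for series. A bar denotes reduction modulo $\hbar$. Every finitely generated extension of $\mathbb Q(v^{1/N})$ embeds in an algebraic closure of $\bC(v)$. Therefore the results for generic $v$ quoted below hold over $\bK$.

\subsection{PBW bases}\label{ss:pbw}
Let $U^+_\bK[i]=U_\bK^+\cap T_i(U_\bK^+)$. This algebra is generated by the elements $\ad(E_i^{(n)})E_j$, $j\neq i$, where $\ad$ is the left adjoint action \cite[Sec.~38.1]{Lus94}. It is therefore an integrable module for $\ad(E_i)$ and $\ad(F_i)$. Put $U_\cO^+[i]=U^+_\bK[i]\cap U_\cO^+$ and let $U_\kk^+[i]$ be its reduction.

We use the bases of Beck--Chari--Pressley \cite{BCP99} and Beck--Nakajima \cite[Sec.~3]{BN04}. There is a sequence $i_1,i_2,\dots$ containing every element of $\aI$ and, for each $p\geqslant0$, a basis $\{L(\bc,p)\}$ of $U^+_\cO$. The index $\bc$ consists of a finitely supported sequence $(c_r)_{r\in\bZ}$ of non-negative integers and an $I$-tuple of partitions. These bases have the following properties.
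\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} $L(\bc,0)=E_{\beta_0}^{(c_0)}E_{\beta_{-1}}^{(c_{-1})}\cdots S_\bc\cdots E_{\beta_2}^{(c_2)}E_{\beta_1}^{(c_1)}$. The $\beta_r$ are the positive real roots, and the image of $\beta_r$ in $\sP$ is positive for $r\leqslant0$ and negative for $r\geqslant1$. The $S_\bc$ form a basis of a polynomial ring $\cH_\cO=\cO[P_{i,n}\mid i\in I,\ n\geqslant1]$, where $\deg P_{i,n}=n\delta$.
\item\label{P2} Let $i=i_{p+1}$ and let $\bc'$ be $\bc$ with $c_{p+1}$ replaced by $0$. Then
\[
L(\bc,p)=L(\bc',p)E_i^{(c_{p+1})},\qquad L(\bc',p)=T_i(L(\bc',p+1)),
\]
and the $L(\bc',p)$ form a basis of $U_\cO^+[i]$.
\item\label{P3} Let $\pr\colon U^+_\cO\to\cH_\cO$ be the projection killing the $L(\bc,0)$ with some $c_r\neq0$. Then $\pr(E_{\delta-\alpha_i}^{(n)}E_i^{(n)})$ is a unit multiple of $P_{i,n}$.
\item\label{P4} Write $P_i(t)=1+\sum_nP_{i,n}t^n=\exp(\sum_np_{i,n}t^n/n)$ and $x_{j,r}=\pm E_{\alpha_j+r\delta}$. For suitable signs of $P_{i,n}$ and $x_{j,r}$, one has $x_{j,0}=E_j$ and the Drinfeld relations $[p_{i,n},x_{j,r}]=C_{ij}(v^n)\,x_{j,r+n}$ \cite{Bec94}.
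\end{enumerate}

\subsection{The universal R-matrix}
The R-matrix is $R=\Pi\,\Theta$. Here $\Pi$ acts by $v^{(\lambda,\mu)}$ on vectors of weight $(\lambda,\mu)\in\sP\times\sP$, and $\Theta=\sum_{\mu\in\aQ_+}\Theta_\mu$, with $\Theta_\mu\in U^-_\bK\ten U_\bK^+$ of degree $(-\mu,\mu)$ and $\Theta_0=1$. It is invariant under diagram automorphisms and satisfies
\begin{equation}\label{eq:R}
R\,\Delta(x)=\Delta^\op(x)\,R,\qquad(\Delta\ten\id)(R)=R_{13}R_{23},\qquad(\omega\ten\omega)(R)=R_{21}.
\end{equation}
Once $\Pi$ is cancelled, these are identities with finitely many terms in each degree \cite[Ch.~4]{Lus94}. The first becomes $\Theta\,\Delta(x)=\Delta^-(x)\,\Theta$, where $\Delta^-$ is obtained by inverting $K_i$ in the formulae for $\Delta(E_i)$ and $\Delta(F_i)$.

\subsection{Modules over $\bK$}
As in \cite{FR99}, $L(\sm)\in\cC_\bK$ denotes the irreducible module attached to a monomial $\sm$ with non-negative exponents in variables $\sY_{i,a}$ $(i\in I$, $a\in\bK^\times)$. Set $\sA_{j,a}=\prod_{i,e}(\sY_{i,av^e})^{C_{ij}^e}$.
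\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} The fundamental module $L(\sY_{i,1})$ has an $\cO$-form \cite{Kas02}. Twisting by $E_0\mapsto aE_0$, $F_0\mapsto a^{-1}F_0$ with $a\in\cO^\times$ gives an $\cO$-form of $L(\sY_{i,a})$, which we call a \emph{fundamental lattice}. For each $i\in I$ and $b\in\cO^\times$, there is a fundamental lattice on whose lowest weight vector $P_j(t)$ acts by $(1-bt)^{\delta_{ij}}$. These eigenvalues multiply under tensor products \cite[Sec.~12.2]{CP95}, \cite[Sec.~4]{BN04}.
\item\label{M2} The module $L(\sm\sm')$ is a composition factor of $L(\sm)\ten L(\sm')$. The composition factors of a tensor product do not depend on its order \cite{FR99}. A suitably ordered tensor product of fundamental modules is generated by its highest weight vector \cite{Cha02,Kas02}.
\item\label{M3} The module $L(\sY_{j,av_j}\sY_{j,av_j^{-1}}\sA_{j,a}^{-1})$ is a composition factor of $L(\sY_{j,av_j})\ten L(\sY_{j,av_j^{-1}})$, by the T-system \cite{Her06}.
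\item\label{M4} The series $(\id\ten\Sigma_z)(R)$ acts on the top weight space of $L(\sm)\ten L(\sY_{i,1})$ by a scalar $\varphi_i(\sm;z)$. The product formula for $R$ \cite{KT92,Dam98} shows that $\varphi_i$ is multiplicative in $\sm$, and that its extension to all Laurent monomials satisfies
\[
\varphi_i(\sA_{j,a};z)=\Big(\frac{v_ia-z^{\sh}}{a-v_iz^{\sh}}\Big)^{\delta_{ij}};
\]
see also \cite{FR99,EM03}.
\end{enumerate}
The facts \ref{M2}--\ref{M4} are used only in Section~\ref{s:singular}.

\section{QSP subalgebras with divided powers}\label{s:qsp}

We recall the quasi-K-matrix and construct divided powers of the QSP generators. The construction is modelled on the $\imath$divided powers of Bao--Wang \cite[Sec.~5]{BW21} and Berman--Wang \cite{BeW18}. We need arbitrary parameters and generalized Satake diagrams, so we give full proofs.

\subsection{QSP data}
Fix a generalized Satake diagram $(X,\tau)$ \cite{RV22}. Thus $X\subsetneq\aI$, and $\tau$ is a diagram automorphism with $\tau^2=\id$ which acts on $X$ as $-w_X$, where $w_X$ is the longest element of the Weyl group of $X$. In addition, no $\tau$-fixed node $i\notin X$ lies in a component of $X\cup\{i\}$ of type $\mathsf A_2$. Set $\theta=-w_X\tau$ and
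\[
\Ins=\{i\notin X\mid\tau(i)=i,\ a_{ij}=0\text{ for all }j\in X\}.
\]
We fix parameters $\gamma_i\in\kk^\times$ and $\sigma_i\in\kk$ with the constraints of \cite[Sec.~3.4]{AV22b}:
\begin{itemize}
\item $\gamma_i=1$ for $i\in X$, and $\gamma_i=\gamma_{\tau(i)}$ if $a_{ij}=0$ for all $j\in X\cup\{\tau(i)\}$;
\item $\sigma_j=0$ unless $j\in\Ins$ and $a_{ij}$ is even for all $i\in\Ins$.
\end{itemize}
Regard $\gamma$ as a character of $\aQ$. Choose $\kappa$ with $\kappa^\sh=\gamma(\delta)$, and a character $\chi$ of $\sP$ with $\chi(\alpha_i)=\kappa/\gamma_i$ for all $i\in\aI$. After a finite extension of $\cO$, we lift $\gamma,\sigma,\kappa,\chi$ to $\cO$, preserving these relations and keeping the notation.

Let $T_X$ and $S_X$ be the automorphism and the braid operator attached to $w_X$, and let $\rho_X$ be the half-sum of the positive roots of $X$. Let $\xi$ act on the weight $\lambda\in\sP$ by $v^{(\theta\lambda,\lambda)/2+(\lambda,\rho_X)}$. It implements the automorphism $\Ad(\xi)$ sending $x$ of degree $\mu$ to $v^{(\theta\mu,\mu)/2+(\mu,\rho_X)}xK_{\theta\mu}$. Set
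\[
\theta_v=\Ad(\xi)\circ T_X\circ\omega\circ\tau,\qquad\psi_0=\Ad(\gamma)\circ\theta_v^{-1},\qquad\psi=\Sigma_\kappa\circ\omega\circ\tau .
\]
These automorphisms preserve $U_\cO$. The involution $\psi$ reverses the coproduct and satisfies $\psi\Sigma_z=\Sigma_{1/z}\psi$. By \cite[Sec.~3.3]{AV22b}, $\theta_v$ fixes $E_j,F_j$ for $j\in X$, it acts as $\theta$ on degrees and weights, and $\Ad(\xi)\circ T_X$ commutes with $\omega\tau$. Hence the operator $\cS=\chi\,\xi\,S_X$ satisfies
\begin{equation}\label{eq:S}
\cS\,\psi_0(x)=\psi(x)\,\cS
\end{equation}
on $\cC_\Lambda$, for any $\cO$-algebra $\Lambda$. Note that $\pi_{V,z}(\cS)$ is a unit of $A_V[z^{\pm1}]$.

Let $U_X^+\subset U_\bK^+$ be generated by the $E_j$, $j\in X$. The QSP subalgebra $\Uk\subset U_\bK$ is generated by $U_X^+$, the $K_h$ with $\theta h=h$, the elements $B_j=F_j$ for $j\in X$, and
\[
B_i=F_i+Y_i+\sigma_iK_i^{-1},\qquad Y_i=\gamma_i\theta_v(F_i)\qquad(i\notin X).
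\]
The element $Y_i$ is a multiple of $T_X(E_{\tau(i)})K_i^{-1}$, and $T_X(E_{\tau(i)})\in\ad(U_X^+)E_{\tau(i)}$ by \cite[Sec.~3]{Kol14}. As in the proof of \cite[Prop.~5.2]{Kol14}, this gives
\begin{equation}\label{eq:coideal}
\Delta(B_i)-B_i\ten K_i^{-1}\in\sum_{\theta h=h}U_X^+K_h\ten U_\bK .
\end{equation}
For $i\notin X$, the algebra $U_X^+$ commutes with $F_i$. Applying $\theta_v$, we see that it commutes with $Y_i$, and hence with $B_i$.

\begin{remark}\label{rmk:gauge}
We use one twisting operator and the principal grading. The other choices in \cite{AV22b} are reached by multiplying the K-matrix by braid and diagonal operators and reparametrizing $z$; see \cite[Secs.~4.2 and 5.2]{AV22b}. \rmkend
\end{remark}

\subsection{The quasi-K-matrix}
Let $\Theta_X$ be the sum of the $\Theta_\mu$ with $\mu$ supported on $X$, and let $\Pi^\theta$ act by $v^{(\theta\lambda,\mu)}$. The next statement is \cite[Thm.~3.5.1]{AV22b} for the gauge $\gamma$, with the factor $\Pi^\theta$ cancelled from the coproduct formula.

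\begin{theorem}[Appel--Vlaar \cite{AV22a}]\label{thm:AV}
There is a series $\Ups=\sum\Ups_\mu$, over $\mu\in\aQ_+$ with $\theta\mu=-\mu$, such that $\Ups_\mu\in U_\bK^+$ has degree $\mu$, $\Ups_0=1$, and
\begin{gather}
\Ups\,b=\psi_0(b)\,\Ups\qquad(b\in\Uk),\label{eq:Uint}\\
\Theta_X\cdot\Delta(\Ups)=\Big(\sum_\mu K_\mu\ten\Ups_\mu\Big)\cdot(\psi_0\ten\id)(\Theta)\cdot(\Ups\ten1).\label{eq:Ucop}
\end{gather}
\end{theorem}

Both identities have finitely many terms in each degree. The relations \eqref{eq:Uint} for $b=B_i$ express $[F_i,\Ups_\mu]$ through lower components. They determine $\Ups$, since an element of $U_\bK^+$ which commutes with every $F_i$ is a scalar \cite[1.2.15, 3.1.6]{Lus94}.

We also need the coproduct of the braid operator (\cite[5.3.4]{Lus94}, \cite[Sec.~3.5]{AV22b}):
\begin{equation}\label{eq:Scop}
\Delta(\cS)=(\cS\ten\cS)\,\Pi^\theta\,\Theta_X .
\end{equation}
This formula involves only the finite type subdiagram $X$, for which $\Theta_X$ is integral. It remains valid over $\kk$, because every integrable module over $\kk$ is a quotient of a sum of reductions of integrable lattices \cite[Sec.~31.2]{Lus94}.

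\subsection{Divided powers in rank one}
For $i\in\Ins$ one has $Y_i=-\gamma_iv_i^{-1}E_iK_i^{-1}$. In this subsection we drop the index $i$, treat $\gamma,\sigma$ as indeterminates, and work in quantum $\mathfrak{sl}_2$ over $\cA'=\bZ[v^{\pm1},\gamma,\sigma]$. Define monic polynomials $f_n,g_n\in\cA'[x]$ of degree $n$ by $f_0=g_0=1$ and
\begin{equation}\label{eq:rec}
g_{n+1}=(x-v^{n+1}\sigma)f_n,\qquad f_{n+1}=(x-v^{-n}\sigma)g_n+\gamma[n]^2f_{n-1}\qquad(n\geqslant0).
\end{equation}
For $m\in\bZ$, put $b_{n,m}=f_n/[n]!$ if $n-m$ is odd, and $b_{n,m}=g_n/[n]!$ otherwise.

\begin{lemma}\label{lem:rank1}
For $B=F-\gamma v^{-1}EK^{-1}+\sigma K^{-1}$, one has $b_{n,m}(B)1_m\in\dot U_{\cA'}$.
\end{lemma}

\begin{proof}
Let $\cL_m$ be the $\cA'$-span of the $b_{n,m}$, $n\geqslant0$. By \eqref{eq:rec}, $x\cL_m\subseteq\cL_m$. Let $L=\cA'e_+\oplus\cA'e_-$ be the vector representation. If $B$ acts on a module $M$ by an operator $x$, then it acts on $M\ten L$ by
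\[
\mathsf B=\begin{pmatrix}v^{-1}x&-\gamma\\1&vx\end{pmatrix}.
\]
Write $x=x(y)=y+d/y$ with $d=\gamma/(v-v^{-1})^2$. The eigenvalues of $\mathsf B$ are $x(v^{\pm1}y)$ and their sum is $[2]x$. For any polynomial $f$ it follows that
\begin{equation}\label{eq:fB}
f(\mathsf B)=(\cD f)\,\mathsf B+\cD(xf)-[2]x\,\cD f,\qquad\cD f=\frac{f(x(vy))-f(x(v^{-1}y))}{x(vy)-x(v^{-1}y)}.
\end{equation}

Write $\sigma=x(\eta)$ in an extension of $\cA'$. By \eqref{eq:rec}, $f_n=\prod_{j=0}^{n-1}(x-x(v^{n-1-2j}\eta))$. These are the standard basis polynomials for the Askey--Wilson operator $\cD$; cf.\ \cite{Koo93}. From $x(y)-x(y')=(y-y')(1-d/(yy'))$ we get, for $n\geqslant1$,
\[
f_n(x(v^{\pm1}y))=(x(v^{\pm n}y)-\sigma)\,f_{n-1}(x).
\]
Therefore $\cD f_n=[n]f_{n-1}$ and $\cD(xf_n)=([n+1]x-\sigma)f_{n-1}$. As $1+v^{n+1}[n]=v^n[n+1]$, we also have $\cD g_{n+1}=[n+1]g_n$, and this is clear for $n=0$. Hence $\cD\cL_m\subseteq\cL_{m-1}$.

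We claim that $f(B)$ preserves $L^{\ten m}$ for all $m\geqslant0$ and $f\in\cL_m$. For $m=0$, $B$ acts by $\sigma$, and $b_{n,0}(\sigma)=0$ for $n\geqslant1$. The inductive step is \eqref{eq:fB}.

Now expand $b_{n,m}(B)1_m=\sum c_{ab}F^{(a)}E^{(b)}1_m$ and apply it to $e=e_-^{\ten r}\ten e_+^{\ten(r+m)}$ with $r$ large. Let $e_{ab}$ be obtained from $e$ by changing $a$ of the plus signs and $b$ of the minus signs. Its coefficient in $F^{(a')}E^{(b')}e$ vanishes unless $a'\geqslant a$ and $b'\geqslant b$, and it is a power of $v$ when $(a',b')=(a,b)$. By the claim and descending induction on $a+b$, every $c_{ab}$ lies in $\cA'$.
\end{proof}

\subsection{The algebra $\cB$}
Declare two weights in $\Pcl$ equivalent if they agree on all $\theta$-fixed $h\in\aQ^\vee$ and agree modulo $2$ on all $h_i$, $i\in\Ins$. For an equivalence class $\zeta$, set $1_\zeta=\sum_{\lambda\in\zeta}1_\lambda$.

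\begin{definition}
For $j\in X$, put $B_j^{(n)}=F_j^{(n)}$. For $i\notin X$, put $Y_i^{(a)}=\gamma_i^a\theta_v(F_i^{(a)})$ and
\[
B_i^{(n)}=\begin{cases}\sum_\lambda b_{n,\lambda(h_i)}(B_i)\,1_\lambda&\text{if }i\in\Ins,\\[2pt]
\sum_{a+b=n}v_i^{-ab}\,Y_i^{(a)}F_i^{(b)}&\text{otherwise,}\end{cases}
\]
where $b_{n,m}$ is formed with $v_i,\gamma_i,\sigma_i$. Let $\cB_\cO$ be the $\cO$-algebra generated by all $B_i^{(n)}$, $1_\zeta$ and $E_j^{(n)}$ $(j\in X)$.
\end{definition}

By Lemma~\ref{lem:rank1}, $\cB_\cO\subset U_\cO$. Its image in $U$ is the \emph{QSP subalgebra} $\cB$. The coefficients of the generators are polynomials in $\gamma_i,\sigma_i$ over $\cA$, so $\cB$ does not depend on the lifts.

\begin{prop}\label{prop:B}\hfill
\begin{enumerate}
\item\label{B:lead} Both $B_i^{(n)}$ and $\psi_0(B_i^{(n)})$ equal $F_i^{(n)}$ plus terms with degrees in $(1-n)\alpha_i+\aQ_+$.
\item\label{B:int} The relation \eqref{eq:Uint} holds for all $b\in\cB_\cO$.
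\end{enumerate}
\end{prop}

\begin{proof}
Let $i\notin X\cup\Ins$ and $Z_i=F_iY_i-v_i^{-2}Y_iF_i$. This is a multiple of $[F_i,T_X(E_{\tau(i)})]K_i^{-1}$, so it vanishes if $\tau(i)\neq i$. If $\tau(i)=i$, then $T_X(E_i)$ is a combination of elements $\ad(E_{j_1}\cdots E_{j_r})E_i$ with $r\geqslant1$ and $j_s\in X$. For $j\in X$ and $y$ of degree $\mu$,
\[
[F_i,\ad(E_j)y]=E_j[F_i,y]-v^{(\alpha_j,\mu)}[F_i,y]E_j .
\]
For $y=E_i$ the terms containing $K_i^{-1}$ cancel. Induction on $r$ gives $[F_i,T_X(E_i)]\in U_X^+K_i$. In both cases $Z_i\in U_X^+$, so $Z_i$ commutes with $F_i$ and $Y_i$. Thus $F_iY_i^{(a)}=v_i^{-2a}Y_i^{(a)}F_i+v_i^{1-a}Z_iY_i^{(a-1)}$, and therefore
\[
B_iB_i^{(n)}=[n+1]_iB_i^{(n+1)}+v_i^{1-n}Z_iB_i^{(n-1)} .
\]
It follows that, for every $i\in\aI$, the element $[n]_i!\,B_i^{(n)}$ is a monic polynomial of degree $n$ in $B_i$. Its coefficients lie in $U_X^+$ or, when $i\in\Ins$, are combinations of the two idempotents recording the parity of $\lambda(h_i)$. For $i\notin X$ we have $\psi_0(Y_i)=F_i$, while $Y_i$ and $\psi_0(F_i)$ have degree $-\theta\alpha_i\in\aQ_+$. This proves \ref{B:lead}.

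For \ref{B:int}, it remains to treat the idempotents. They are fixed by $\psi_0$, since $\theta\lambda$ is equivalent to $\lambda$. We must show that $\mu$ is equivalent to $0$ whenever $\Ups_\mu\neq0$. Such a $\mu$ vanishes on $\theta$-fixed $h$, because $\theta\mu=-\mu$. For $i\in\Ins$, consider the automorphism acting in degree $\nu$ by $(-1)^{\nu(h_i)}$. It multiplies both $B_j$ and $\psi_0(B_j)$ by $(-1)^{a_{ij}}$, by $\theta h_i=-h_i$ and the constraint on $\sigma_j$. By uniqueness it fixes $\Ups$, so $\mu(h_i)$ is even.
\end{proof}

\subsection{The coideal property}
The following form of the coideal property is used in Section~\ref{s:singular}.

\begin{lemma}\label{lem:tensor}
Let $\bF\supseteq\kk$ be a field and $V,V',W\in\cC_\bF$. If $f\colon V\to V'$ is a $\cB$-intertwiner, then so is $f\ten\id_W$.
\end{lemma}

\begin{proof}
It suffices to show that $\Delta(b)(1_\zeta\ten1_\mu)\in\cB_\cO\ten\dot U_\cO$ for each generator $b$, class $\zeta$ and weight $\mu$. This is clear unless $b=B_i^{(n)}$ with $i\notin X$. In that case, \eqref{eq:coideal} and the polynomial description of $B_i^{(n)}$ give
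\[
\Delta(b)(1_\zeta\ten1_\mu)=\sum_{r=0}^ny_r\,(B_i^{(r)}1_\zeta\ten1_\mu),\qquad y_r\in U_X^+\ten\dot U_\bK1_\mu .
\]
The left-hand side is integral. Suppose that $y_s$ is integral for all $s>r$, and subtract these terms. By Proposition~\ref{prop:B}\,\ref{B:lead}, the part of the remainder in which $\alpha_i$ has coefficient $-r$ in the degree of the first factor is $y_r(F_i^{(r)}1_\zeta\ten1_\mu)$. By the triangular decomposition, $y_r$ is integral.
\end{proof}

\section{Spectral K-matrices at regular values}\label{s:spectral}

We first record the spectral identities in a form which applies whenever $\Theta$ and $\Ups$ are defined. We then show that they are defined over $\kk$ if $q$ is regular.

\subsection{Spectral identities}
For modules $V,W$ set
\[
K_V(z)=\pi_{V,z}(\cS\Ups),\qquad R_{VW}(z)=(\pi_V\ten\pi_{W,z})(R).
\]
The next proposition follows the argument of \cite[Sec.~4]{AV22b}.

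\begin{prop}\label{prop:spectral}
Let $\bF=\bK$, or let $\bF=\kk$ and suppose that $\Theta$ and $\Ups$ are integral. For $V,W\in\cC_\bF$, the series $K_V(z)$ and $R_{VW}(z)$ are units of $A_V\ls z$ and $(A_V\ten A_W)\fs z$. For $b\in\cB_\cO$ and $x\in U_\bF$ they satisfy
\begin{gather}
K_V(z)\,\pi_{V,z}(b)=\pi_{V^\psi,1/z}(b)\,K_V(z),\label{eq:Kint}\\
R_{VW}(z)\,\Delta_z(x)=\Delta^\op_z(x)\,R_{VW}(z).\label{eq:Rint}
\end{gather}
Moreover, $R_{W^\psi V^\psi}(z)_{21}=R_{VW}(z)$, and the following hold over $\bF\ls z\ls w$:
\begin{gather}
R_{VW}(\tfrac wz)\,K_W(w)_2\,R_{V^\psi W}(zw)\,K_V(z)_1=K_V(z)_1\,R_{V^\psi W}(zw)\,K_W(w)_2\,R_{VW}(\tfrac wz),\label{eq:RE}\\
R_{V_1V_2}(z)\,R_{V_1V_3}(zw)\,R_{V_2V_3}(w)=R_{V_2V_3}(w)\,R_{V_1V_3}(zw)\,R_{V_1V_2}(z).\label{eq:YBE}
\end{gather}
\end{prop}

\begin{proof}
The shifts of $\Theta$ and $\Ups$ are power series with constant term $1$, which gives invertibility. The identities \eqref{eq:R}, \eqref{eq:Ucop} and Proposition~\ref{prop:B}\,\ref{B:int} hold degree by degree, so they hold over $\bF$. The last of these and \eqref{eq:S} give \eqref{eq:Kint}. The statements involving only $R$ follow from \eqref{eq:R}.

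By \eqref{eq:S}, \eqref{eq:Ucop} and \eqref{eq:Scop}, the operator $K=\cS\Ups$ satisfies
\[
\Delta(K)=K_2\cdot(\psi\ten\id)(R)\cdot K_1 .
\]
On $V(z)\ten W(w)$, it follows that $\Delta(K)$ acts by $K_W(w)_2R_{V^\psi W}(zw)K_V(z)_1$. Since $R_{W^\psi V}(zw)_{21}=R_{V^\psi W}(zw)$, the series $\Delta^\op(K)$ acts by the same factors in reverse order. Thus \eqref{eq:RE} is the identity $R\,\Delta(K)=\Delta^\op(K)\,R$.
\end{proof}

\subsection{Integrality}
The main result of this section is the following.

\begin{theorem}\label{thm:integral}
If $q$ is regular, then $\Theta$ and $\Ups$ are integral.
\end{theorem}

\begin{example}\label{ex:pole}
Some hypothesis on $q$ is needed. For the q-Onsager algebra, that is $\g=\mathfrak{sl}_2$ and $(X,\tau)=(\emptyset,\id)$, equation \eqref{eq:Uint} gives
\[
\Ups_{\alpha_i}=\sigma_i(v-v^{-1})E_i,\qquad\Ups_\delta=\sigma_0\sigma_1\frac{(v-v^{-1})^2}{1+v^2}(E_0E_1+E_1E_0).
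\]
The last factor acts on the vector representation by a nonzero scalar. So for $\sigma_0\sigma_1\neq0$ there is a pole at $q^2=-1$. \rmkend
\end{example}

The theorem rests on a lemma, which is proved in Section~\ref{ss:central}.

\begin{lemma}\label{lem:central}
Let $q$ be regular and let $u\in U_\kk^+$ have degree $\mu\neq0$. If $u$ commutes with all $F_i^{(n)}$, then $u=0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
Suppose that $\mu$ has minimal height among the degrees in which $\Ups$ is not integral. Choose $e\geqslant1$ such that $\hbar^e\Ups_\mu$ is integral with nonzero reduction $u$. Take the component of degree $\mu-n\alpha_i$ in $\Ups B_i^{(n)}=\psi_0(B_i^{(n)})\Ups$. By Proposition~\ref{prop:B}, it expresses $[F_i^{(n)},\Ups_\mu]$ through integral elements and components of $\Ups$ of smaller height. Hence $[F_i^{(n)},u]=0$, contrary to Lemma~\ref{lem:central}.

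The argument for $\Theta$ is the same. The component of degree $(-\mu,\mu-n\alpha_i)$ in $\Theta\,\Delta(F_i^{(n)})=\Delta^-(F_i^{(n)})\,\Theta$ shows that $[1\ten F_i^{(n)},\Theta_\mu]$ is integral for minimal $\mu$. One then applies the lemma to the coefficients of the reduction of $\hbar^e\Theta_\mu$ in a basis of $U_\kk^-$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:central}}\label{ss:central}
Suppose that $u\neq0$.

\emph{Step 1: $u\in U_\kk^+[i]$ for every $i\in\aI$.} The lattice $U^+_\cO[i]$ is stable under the adjoint action of $E_i^{(n)}$ and $F_i^{(n)}$, since this action preserves both $U_\bK^+[i]$ and integrality. So $U_\kk^+[i]$ is an integrable module. For $x\in U^+_\kk[i]$, the Hopf algebra identity $yx=\sum\ad(y_{(1)})(x)\,y_{(2)}$ gives
\begin{equation}\label{eq:ad}
F_i^{(n)}x=\sum_{a+b=n}q_i^{-ab}\ad(F_i^{(a)})(x)\,K_i^{-a}F_i^{(b)},\qquad q_i=q^{\epsilon_i}.
\end{equation}
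By \ref{P2}, we can write $u=\sum_{t=0}^nu_tE_i^{(t)}$ uniquely, with $u_t\in U_\kk^+[i]$ and $u_n\neq0$. Assume $n\geqslant1$. Let $\lambda(h_i)=-m$, and identify $U_\kk^+$ with the quotient of $\dot U_\kk1_\lambda$ by the left ideal generated by the $F_j^{(b)}1_\lambda$, $b\geqslant1$. In this quotient $F_i^{(n)}u1_\lambda=uF_i^{(n)}1_\lambda$ vanishes. By \eqref{eq:comm} and \eqref{eq:ad}, its component in $U_\kk^+[i]$ is
\[
\sum_{t=0}^nq_i^{(n-t)(m-t)}\qb mt_i\ad(F_i^{(n-t)})(u_t)=0.
\]
For $m=0,1,\dots,n$ these equations form a unitriangular system, which forces $u_n=0$. Hence $n=0$.

\emph{Step 2: $u$ commutes with all $E_i^{(n)}$ and is fixed by all $T_i$.} By \eqref{eq:ad} and the triangular decomposition, $\ad(F_i^{(n)})u=0$ for $n\geqslant1$. Integrability gives $\mu(h_i)\leqslant0$ for every $i$. Since $\mu(c)=0$, all $\mu(h_i)$ vanish and $\mu=r\delta$. A lowest weight vector of weight zero in an integrable rank one module spans a trivial submodule. Thus $\ad(E_i^{(n)})u=0$ for $n\geqslant1$, and the same Hopf algebra identity shows that $u$ commutes with $E_i^{(n)}$.

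Consequently $u$ commutes with $S_i$ on integrable modules, so $u$ and $T_i^{-1}(u)\in U_\kk^+$ act on them in the same way. The algebra $U_\kk^+$ acts faithfully on the sum of the reductions of the integrable lowest weight modules. Hence $T_i^{-1}(u)=u$.

\emph{Step 3: $u\in\cH_\kk$.} Suppose that $u=\sum a_\bc L(\bc,p)$. By Step 1 and \ref{P2}, $a_\bc\neq0$ implies $c_{p+1}=0$. Applying $T_{i_{p+1}}^{-1}$ gives $u=\sum a_\bc L(\bc,p+1)$, with the same coefficients. Starting from $p=0$, we find that $a_\bc\neq0$ implies $c_p=0$ for all $p\geqslant1$. As $\mu$ has image $0$ in $\sP$, \ref{P1} shows that $c_p=0$ for $p\leqslant0$ as well.

\emph{Step 4: conclusion.} Regard $u$ as a polynomial function on the multiplicative group $G=(1+t\kk[t]/(t^{r+1}))^I$, with coordinates $P_{i,n}$. By \ref{P4}, for $j\in I$ we have $uE_j=\sum_{s\geqslant0}x_{j,s}u^{(s)}$, where $\sum_su^{(s)}a^s\in\cH_\kk[a]$ is the image of $u$ under
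\[
P_i(t)\longmapsto P_i(t)\prod_e(1-q^eat)^{-C_{ij}^e}\qquad(i\in I).
\]
Indeed, this formula holds over $\bK$ and is defined over $\cO$. Since $uE_j=E_ju$ and $u^{(0)}=u$, \ref{P1} gives $u^{(s)}=0$ for $s\geqslant1$. So $u$ is invariant under these substitutions for all $j\in I$ and $a\in\kk$.

The elements $1-at$ generate $1+t\kk[t]/(t^{r+1})$. Hence $u$ is invariant under translation by the image of the endomorphism
\[
G\to G,\qquad(g_j(t))_j\mapsto\Big(\prod_{j,e}g_j(q^et)^{C^e_{ij}}\Big)_i .
\]
On the $n$th quotient of the $t$-adic filtration of $G$, this endomorphism is the matrix $C(q^n)$. By regularity it is surjective. Thus $u$ is constant, which contradicts $\mu\neq0$. \qed

\section{Trigonometric K-matrices}\label{s:trig}

We now prove Theorems~\ref{thm:A} and \ref{thm:B}. In both cases we first find formal solutions and then divide them by central factors.

\subsection{The main theorem}
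Let $V,W\in\cC$. A \emph{formal K-matrix} for $V$ is a unit of $A_V\ls z$ satisfying \eqref{eq:Kint}. A \emph{formal R-matrix} for $(V,W)$ is a unit of $(A_V\ten A_W)\ls z$ satisfying \eqref{eq:Rint}. They are \emph{trigonometric} if they are rational in $z$. Note that $A_{V^\psi}=A_V$, and that $A_V=\End(V)$ if $V$ is irreducible.

\begin{theorem}\label{thm:main}
Suppose either that $q$ is regular, or that all modules below are irreducible.
\begin{enumerate}
\item\label{main:ex} Trigonometric K-matrices $\rK_V(z)$ and R-matrices $\rR_{VW}(z)$ exist. Every formal K-matrix is $\rK_V(z)$ times a central unit of $A_V\ls z$, and similarly for R-matrices.
\item\label{main:RE} Any choice of these operators satisfies \eqref{eq:RE} and \eqref{eq:YBE}.
\item\label{main:sym} One can choose $\rR_{V^\psi V}(z)$ invariant under the flip, and $\rR_{V^\psi V^\psi}(z)=\rR_{VV}(z)_{21}$. Then $\rK_V(z)$ solves \eqref{eq:CRE} with $\rR^{--}=\rR_{V^\psi V^\psi}$, $\rR^{-+}=\rR_{V^\psi V}$ and $\rR^{++}=\rR_{VV}$.
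\item\label{main:hom} The space of $\cB$-intertwiners $W(z)\to V^\psi(z^{-1})$ is $\rK_V(z)\circ(\Hom_U(W,V)\ten\kk(z))$.
\end{enumerate}
\end{theorem}

The proof occupies Sections~\ref{ss:rational}--\ref{ss:irr}.

\begin{remark}\label{rmk:generic}
If $q$ is not a root of unity, then $\cC$ is the usual category of finite-dimensional type $\mathbf 1$ modules, and the $F_i$ generate $U_\kk^-$. The proof of Corollary~\ref{cor:dense} then needs only the elements $B_i$. So \ref{main:hom} also describes the intertwiners for the QSP subalgebra without divided powers. \rmkend
\end{remark}

\subsection{From formal to trigonometric solutions}\label{ss:rational}
We show that Theorem~\ref{thm:main} follows from this assertion:
\begin{itemize}
\item[$(*)$] Each instance of \eqref{eq:RE} and \eqref{eq:YBE} is satisfied by some formal K- and R-matrices, and $(V^\psi,V)$ has a flip-invariant formal R-matrix.
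\end{itemize}

The conditions \eqref{eq:Kint} and \eqref{eq:Rint}, with or without flip invariance, are linear equations over $\kk(z)$. By $(*)$, the determinant does not vanish identically on their solutions over $\kk\ls z$. Since $\kk(z)$ is infinite, there are invertible rational solutions.

The ratio of two formal K-matrices commutes with $\pi_{V,z}(\cB)$, so it is central in $A_V\ls z$ by Corollary~\ref{cor:dense}\,\ref{d:K}. For R-matrices we use Corollary~\ref{cor:dense}\,\ref{d:R}. This proves \ref{main:ex}. Each operator occurs exactly once on each side of \eqref{eq:RE} and \eqref{eq:YBE}, so the central factors cancel. This proves \ref{main:RE}.

Since $\psi$ reverses the coproduct and inverts the shift, the flip of an R-matrix for $(V,V)$ is an R-matrix for $(V^\psi,V^\psi)$. With the choices in \ref{main:sym}, equation \eqref{eq:RE} becomes \eqref{eq:CRE}. Part \ref{main:hom} follows from Corollary~\ref{cor:dense}\,\ref{d:hom}.

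For regular $q$, assertion $(*)$ holds by Proposition~\ref{prop:spectral} and Theorem~\ref{thm:integral}. This proves Theorem~\ref{thm:B}. It remains to establish $(*)$ for irreducible modules and arbitrary $q$.

\subsection{Lifting irreducible modules}
Call $M\in\cC_\cO$ a \emph{cyclic lattice} if it is generated by a weight space of rank one. Then $\ol M$ has a unique maximal submodule, and the quotient is its \emph{head}. Over $\bC$, the next lemma follows from the classification by Drinfeld polynomials \cite{CP97,FM02}. We give a proof for all $\kk$.

\begin{lemma}\label{lem:lift}
Every irreducible $V\in\cC$ is the head of the reduction of a cyclic lattice.
\end{lemma}

\begin{proof}
Choose an antidominant weight $\lambda$ of $V$ of maximal length. If $\beta$ is a nonzero sum of positive roots of $\g$, then $\lambda-\beta$ is longer than $\lambda$, so it is not a weight. By \ref{P1},
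\begin{equation}\label{eq:pr}
1_\lambda u1_\lambda=\pr(u)1_\lambda\quad\text{on }V\qquad(u\in U_\kk^+).
\end{equation}
By Theorem~\ref{thm:dense}, $U_\kk^+$ surjects onto $\End(V)$. Hence the commutative algebra $\cH_\kk$ surjects onto $\End(V_\lambda)$. Thus $V_\lambda$ is a line, on which $\cH_\kk$ acts by a character $\phi$.

The annihilator of $V_\lambda$ in $U^+_\kk$ is $\{u\mid\phi(\pr(U_\kk^+u))=0\}$. So $\phi$ determines $V$ as a $U_\kk^+$-module. It then determines $V$ as a $U$-module, because Theorem~\ref{thm:dense}, applied to $V\oplus V'$, shows that any $U_\kk^+$-intertwiner $V\to V'$ is a $U$-intertwiner.

By \ref{P3} and \eqref{eq:pr}, $\phi(P_{i,n})=0$ as soon as $E_i^{(n)}V_\lambda=0$. So each $\phi(P_i(t))$ is a finite product of factors $1-bt$ with $b\in\kk^\times$. Lift each $b$ to $\cO^\times$ and form the tensor product of the corresponding fundamental lattices from \ref{M1}. Its lowest weight vector generates a cyclic lattice $M$. The head of $\ol M$ satisfies \eqref{eq:pr} at its lowest weight, with the same character $\phi$. It is therefore isomorphic to $V$.
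\end{proof}

\subsection{Removing the poles}
The following lemma isolates the poles in a scalar factor.

\begin{lemma}\label{lem:pole}
Let $M$ be a free $\cO$-module of finite rank and $A\subseteq\End(M)$ a unital subalgebra. Suppose that $M=Ax$ and $eM=\cO x$ for some nonzero $x\in M$ and some idempotent $e\in A$. Let $T\in1+z\End(M\ten\bK)\fs z$ satisfy $T\,A\fs z\,T^{-1}=A\fs z$, and define $g\in1+z\bK\fs z$ by $eT^{-1}x=gx$. Then
\[
gT\in1+z\End(M)\fs z .
\]
Moreover, the reduction of $gT$ preserves $J\ls z$, where $J$ is the unique maximal $A$-submodule of $\ol M$.
\end{lemma}

\begin{proof}
For $a\in A$ we have $gT(ax)=(TaeT^{-1})x\in M\fs z$. This proves the first statement.

A proper submodule of $\ol M$ is killed by $e$, so $J=\{y\mid eAy=0\}$. By the same argument, $J\ls z$ is the unique maximal $A\fs z[z^{-1}]$-submodule of $\ol M\ls z$. The reduction of $gT$ is invertible and normalizes the image of $A\fs z$. It therefore permutes the submodules and preserves the maximal one.
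\end{proof}

\begin{corollary}\label{cor:pole}
Let $M,M'$ be cyclic lattices. After multiplication by scalars in $1+z\bK\fs z$, the operators $K_M(z)$ and $R_{MM'}(z)$ and their inverses have coefficients in $\cO$. Their reductions induce formal K- and R-matrices on the heads of $\ol M$ and $\ol{M'}$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:B}\,\ref{B:int}, the series $T=\pi_{M,z}(\Ups)$ conjugates $z^n\pi_{M,z}(B_i^{(n)})$ into $z^n\pi_{M,z}(\psi_0(B_i^{(n)}))$. Each of these two families generates $A_M\fs z$ over $\cO\fs z$, by Corollary~\ref{cor:dense}\,\ref{d:K}. So Lemma~\ref{lem:pole} applies, with $e$ the projection onto the generating weight space. The remaining factor $\pi_{M,z}(\cS)$ is a unit of $A_M[z^{\pm1}]$.

For the R-matrix, apply the lemma to $M\ten M'$, the algebra $A_M\ten A_{M'}$ and $T=(\pi_M\ten\pi_{M',z})(\Theta)$, using Corollary~\ref{cor:dense}\,\ref{d:R}. The factor $\Pi$ is a unit of $A_M\ten A_{M'}$. The tensor product of the two heads is irreducible over this algebra, so it is the quotient by the maximal submodule.
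\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} for irreducible modules}\label{ss:irr}
Let $V,W$ be irreducible, and choose cyclic lattices $M,M'$ for them by Lemma~\ref{lem:lift}. Then $M^\psi$ is a cyclic lattice for $V^\psi$. By Proposition~\ref{prop:spectral}, equation \eqref{eq:RE} holds for $M\ten\bK$ and $M'\ten\bK$. It is unchanged when its four operators are rescaled.

After the rescaling of Corollary~\ref{cor:pole}, it is an identity over $\cO\ls z\ls w$. Reduce it modulo $\hbar$ and pass to the quotient $V\ten W$. This gives \eqref{eq:RE} for formal K- and R-matrices over $\kk$. The same argument applies to \eqref{eq:YBE} and to the flip invariance of $R_{M^\psi M}(z)$. Thus $(*)$ holds, and Theorems~\ref{thm:main} and \ref{thm:A} follow. \qed

\section{Generic density}\label{s:density}

We show that several subalgebras of $U_\Lambda$ have the same image as $U_\Lambda$ on every finite-dimensional module, possibly after a generic shift. Here $\Lambda$ is either $\cO$ or a field containing $\kk$.

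\subsection{Statements}
For irreducible modules under hypothesis (i) of the introduction, the following is \cite[Thm.~6.2.4]{AV22b}. We prove it in Section~\ref{ss:dense}.

\begin{theorem}\label{thm:dense}
For every $V\in\cC_\Lambda$, one has $\pi_V(U_\Lambda^+)=A_V=\pi_V(U_\Lambda^-)$.
\end{theorem}

For a $\Lambda$-algebra $A$ which is free of finite rank, call a subset of $A[z]$ \emph{dense} if it generates $A\fs z$ over $\Lambda\fs z$. If $\Lambda$ is a field, such a subset also generates $A(z)$ over $\Lambda(z)$.

\begin{corollary}\label{cor:dense}
Let $V,W\in\cC_\Lambda$.
\begin{enumerate}
\item\label{d:K} The operators $z^n\pi_{V,z}(B_i^{(n)})$, for $i\in\aI$ and $n\geqslant0$, form a dense subset of $A_V[z]$. So do the operators $z^n\pi_{V,z}(\psi_0(B_i^{(n)}))$.
\item\label{d:R} The operators $\Delta_z(E_i^{(n)})$ and $z^n\Delta_z(F_i^{(n)})$ form a dense subset of $(A_V\ten A_W)[z]$. The same holds with $\Delta^-$ in place of $\Delta$.
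\item\label{d:hom} If $\Lambda$ is a field, the space of $\cB$-intertwiners $V(z)\to W(z)$ is $\Hom_{U_\Lambda}(V,W)\ten\Lambda(z)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The operators in \ref{d:K} are polynomials with constant terms $F_i^{(n)}$, by Proposition~\ref{prop:B}\,\ref{B:lead}. Those in \ref{d:R} are polynomials with constant terms $E_i^{(n)}\ten1$ and $1\ten F_i^{(n)}$. Both parts follow from Theorem~\ref{thm:dense} and Nakayama's lemma. For \ref{d:hom}, regard an intertwiner as an endomorphism of $(V\oplus W)(z)$. By \ref{d:K}, it commutes with $A_{V\oplus W}$.
\end{proof}

\subsection{Weyl group orbits}
Let $\Omega\subset\sP$ be a Weyl group orbit. Draw an arrow $\mu\to s_i\mu$ whenever $\mu\in\Omega$, $i\in\aI$ and $\mu(h_i)\leqslant0$. The next fact goes back to \cite[Sec.~1]{AK97}.

\begin{lemma}\label{lem:orbit}
Any two elements of $\Omega$ are joined by a directed path, and $\sum_{\mu\in\Omega}\mu=0$.
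\end{lemma}

\begin{proof}
Let $\Omega'\subseteq\Omega$ be nonempty and closed under arrows, with sum $\nu$. In $\nu(h_i)$, each negative term $\mu(h_i)$ cancels against $(s_i\mu)(h_i)$. So $\nu(h_i)\geqslant0$, with equality only if $s_i\Omega'=\Omega'$. Since $\nu(c)=0$, equality holds for all $i$. Hence $\Omega'=\Omega$ and $\nu=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dense}}\label{ss:dense}
Twisting by $\omega$, it suffices to treat $A^+=\pi_V(U_\Lambda^+)\subseteq A=A_V$. The case $\Lambda=\cO$ follows from the case of a field, applied to the regular module $A/\hbar A$, by Nakayama's lemma.

Let $\Lambda$ be a field. We use induction on the number of weights of $V$. Let $\lambda$ be a weight of maximal length and $\Omega$ its orbit. The regular module $A/A1_\lambda A$ has fewer weights than $V$, so $A^+$ surjects onto it. It remains to show that $A1_\lambda A\subseteq A^+$. All computations below take place in $A$.

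Consider an arrow $\mu\to s_i\mu$ and put $m=-\mu(h_i)$. For $n\geqslant1$, the elements $\mu-n\alpha_i$ and $s_i\mu+n\alpha_i$ are longer than $\lambda$. Hence $F_i^{(n)}1_\mu=0=E_i^{(n)}1_{s_i\mu}$. By \eqref{eq:comm} and its image under $\omega$, the map $E_i^{(m)}\colon V_\mu\to V_{s_i\mu}$ is bijective with inverse $F_i^{(m)}$, and
\begin{equation}\label{eq:string}
F_i^{(n)}1_{s_i\mu}=E_i^{(m-n)}F_i^{(m)}1_{s_i\mu},
\end{equation}
where negative divided powers are zero.

Given $\mu\in\Omega$, use Lemma~\ref{lem:orbit} to choose a closed path at $\mu$ which visits all of $\Omega$. Let $x\in A^+$ be the product of the operators $E_i^{(m)}$ along the path. It is bijective on $V_\mu$. If $xV_\nu\neq0$, then $\nu-\mu+\mu'$ is a weight for every $\mu'\in\Omega$. Averaging squared lengths over $\mu'$ gives
\[
|\nu-\mu|^2+|\lambda|^2\leqslant|\lambda|^2,
\]
so $\nu=\mu$. Consequently $1_\mu$ is a polynomial in $x$, and so is the inverse $x'$ of $x$ on $V_\mu$, extended by zero.

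The path can be chosen to start with any given arrow $\mu\to s_i\mu$. Then $x=yE_i^{(m)}$ with $y\in A^+$, and $F_i^{(m)}1_{s_i\mu}=x'y1_{s_i\mu}\in A^+$. Together with \eqref{eq:string}, this shows that $F_i^{(n)}1_\lambda\in A^+$ for all $i$ and $n$.

By \eqref{eq:comm}, $F_i^{(n)}A^+1_\lambda\subseteq\sum_rA^+F_i^{(r)}1_\lambda\subseteq A^+1_\lambda$. The space $A^+1_\lambda$ is also stable under $A^+$ and the weight projections. Hence $A1_\lambda=A^+1_\lambda$.

Apply this to the dual of $V$, made a module through the anti-automorphism which fixes $E_i^{(n)},F_i^{(n)}$ and sends $1_\nu$ to $1_{-\nu}$. We obtain $1_\lambda A=1_\lambda A^+$. Therefore $A1_\lambda A=A^+1_\lambda A^+\subseteq A^+$. \qed

\section{The obstruction at singular values}\label{s:singular}

We show that Theorem~\ref{thm:main} does not extend to all modules when $q$ is singular. The obstruction is already present for R-matrices.

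\subsection{The exact criterion}

\begin{theorem}\label{thm:singular}
Let $q$ be singular.
\begin{enumerate}
\item\label{s:R} There are $V,W\in\cC$ such that $V\ten W(z)$ and $W(z)\ten V$ are not isomorphic.
\item\label{s:K} For every choice of QSP data, there is $V\in\cC$ such that $V(z)$ and $V^\psi(z^{-1})$ are not isomorphic over $\cB$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:iff}
Suppose that $2mh^\vee\neq0$ in $\kk$, with $m$ and $h^\vee$ as in Section~\ref{ss:regular}. For any QSP data and any choice of lifts, the following are equivalent:
\begin{enumerate}
\item $q$ is regular;
\item the quasi-K-matrix $\Ups$ is integral;
\item every finite-dimensional $U$-module has a trigonometric K-matrix.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{thm:integral} gives (a)$\Rightarrow$(b). Under (b), $\pi_{V,z}(\cS\Ups)$ is a formal K-matrix, and Section~\ref{ss:rational} produces a trigonometric one. If $q$ is not regular, then it is singular, and (c) fails by Theorem~\ref{thm:singular}\,\ref{s:K}.
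\end{proof}

\subsection{Reduction of part \ref{s:K} to part \ref{s:R}}
Suppose that $V(z)\simeq V^\psi(z^{-1})$ over $\cB$ for all $V\in\cC$. Let $V,W\in\cC$ and $a\in\kk^\times$. There are $\cB$-isomorphisms
\begin{align*}
V^\psi(z^{-1})\ten W(az)&\simeq V(z)\ten W(az)\\
&\simeq W^\psi((az)^{-1})\ten V^\psi(z^{-1})\simeq W(az)\ten V^\psi(z^{-1}).
\end{align*}
The first and the last come from Lemma~\ref{lem:tensor}. The second is the hypothesis for $V\ten W(a)$, followed by the flip.

The two outer modules remain isomorphic when $a$ is an indeterminate. Indeed, the generic intertwiners are cut out by finitely many linear equations, whose rank drops at only finitely many values of $a$. For almost all values, every intertwiner is thus a specialization of a generic one. So the determinant cannot vanish on all generic intertwiners.

Put $y=az^2$ and $\bF=\kk(y)$. The outer modules are the shifts by $z^{-1}$ of the objects $V^\psi\ten W(y)$ and $W(y)\ten V^\psi$ of $\cC_\bF$. By Corollary~\ref{cor:dense}\,\ref{d:hom}, these objects become isomorphic over $\bF(z)$. They are then isomorphic over the infinite field $\bF$. As $V^\psi$ and $W$ are arbitrary, this contradicts part \ref{s:R}.

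\subsection{Two copies of an irreducible module}
Call $V\in\cC$ a \emph{highest weight module} if it is generated by a one-dimensional weight space whose weight dominates all others.

\begin{lemma}\label{lem:two}
Let $q$ be singular. There are highest weight modules $V,W\in\cC$, a composition series $0=V_0\subset\dots\subset V_d=V$, and a solution $r(z)\in\End(V\ten W)\fs z$ of \eqref{eq:Rint}, with the following properties.
\begin{enumerate}
\item Two of the factors, $V_s/V_{s-1}$ and $V_t/V_{t-1}$ with $s\neq t$, are isomorphic.
\item If $r(z)$ preserves every $V_p\ten W$, then it acts on the top weight spaces of $(V_s/V_{s-1})\ten W$ and $(V_t/V_{t-1})\ten W$ by nonzero series $\rho_+(z)$ and $\rho_-(z)$ whose ratio is not constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma\subset\kk^\times$ be the finite group generated by $q$, and write $[a]$ for the element of $\bZ[\Gamma]$ given by $a\in\Gamma$. Since $q$ is singular, some complex character of $\Gamma$ kills $\det C([q])$. So there is a nonzero vector $n=(n_j)\in\bZ[\Gamma]^I$ with $C([q])\,n=0$. Write $n_j=\sum_an_{j,a}[a]$.

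We claim that $[q_i^2]\,n_i\neq n_i$ for some $i\in I$. Suppose not. Choose a complex character $[q]\mapsto\eta$ which does not kill $n$, and let $I'\subseteq I$ be the support of the image of $n$. The submatrix of $C(\eta)$ on $I'$ is singular. For $i\in I'$ we have $\eta^{2\epsilon_i}=1$, so $\eta^{\epsilon_i}C_{ij}(\eta)=\eta^{\epsilon_ia_{ij}}a_{ij}$. This matrix differs from $(a_{ij})_{i,j\in I'}$ by symmetric signs off the diagonal. The Dynkin diagram has no cycles, so the two determinants are equal and nonzero. This contradiction proves the claim. Fix such an $i$.

Choose a lift $\tilde a\in v^{\bZ}$ of each $a\in\Gamma$ and set
\[
\sm=\prod_{j,a}\big(\sY_{j,\tilde av_j}\sY_{j,\tilde av_j^{-1}}\big)^{|n_{j,a}|},\qquad\sm_\pm=\sm\prod_{\pm n_{j,a}>0}\sA_{j,\tilde a}^{-|n_{j,a}|}.
\]
The monomials $\sm_\pm$ have non-negative exponents, and $\sm_-/\sm_+=\prod\sA_{j,\tilde a}^{n_{j,a}}$. The equation $C([q])\,n=0$ says that $\sm_+$ and $\sm_-$ coincide once their spectral parameters are reduced modulo $\hbar$.

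Form the tensor product of the fundamental modules given by the factors of $\sm$, ordered as in \ref{M2}. Its highest weight vector generates a cyclic lattice $M$ of full rank. By \ref{M2} and \ref{M3}, both $L(\sm_+)$ and $L(\sm_-)$ are composition factors of $M\ten\bK$. Let $M'$ be the cyclic lattice generated by the highest weight vector of $L(\sY_{i,1})$. Set $V=\ol M$ and $W=\ol{M'}$.

The top vector of $M\ten M'$ is an eigenvector of $R_{MM'}(z)$. By Corollary~\ref{cor:pole}, the operator $\varphi_i(\sm;z)^{-1}R_{MM'}(z)$ therefore has coefficients in $\cO$. Let $r(z)$ be its reduction.

Intersect a composition series of $M\ten\bK$ with $M$, reduce it, and refine the result to a composition series of $V$. The modules $L(\sm_\pm)$ have the same highest weight $\nu$. Let $V_s/V_{s-1}$ and $V_t/V_{t-1}$ be the factors containing the weight $\nu$ in the reductions of $L(\sm_+)$ and $L(\sm_-)$.

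The composition factors of a reduction do not depend on the lattice. So each of these two factors is the one containing the weight $\nu$ in the reduction of the tensor product of the fundamental lattices attached to $\sm_\pm$. For suitable orderings these two reductions are the same module. Hence the two factors are isomorphic.

Finally, $\rho_\pm(z)$ is the reduction of the eigenvalue $\varphi_i(\sm_\pm;z)/\varphi_i(\sm;z)$. By \ref{M4},
\[
\frac{\rho_-(z)}{\rho_+(z)}=\prod_{a\in\Gamma}\Big(\frac{q_ia-z^\sh}{a-q_iz^\sh}\Big)^{n_{i,a}}.
\]
As a rational function of $z^\sh$, this has divisor $([q_i]-[q_i^{-1}])\,n_i\neq0$. So it is not constant. In particular $\sm_+\neq\sm_-$, and $s\neq t$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:singular}, part \ref{s:R}}
Suppose that $V'\ten W'(z)\simeq W'(z)\ten V'$ for all $V',W'\in\cC$, and keep the notation of Lemma~\ref{lem:two}. All tensor products with $W$ are taken with scalars extended to $\kk\ls z$. We first prove:
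\begin{itemize}
\item[$(**)$] If $H$ is a highest weight module and $r'(z)$ solves \eqref{eq:Rint} on $H\ten W$, then $r'(z)$ preserves $H'\ten W$ for every submodule $H'\subsetneq H$.
\end{itemize}
Let $\varpi\colon H\ten W\to(H/H')\ten W$ be the projection. By assumption, \eqref{eq:Rint} has an invertible solution $r''(z)$ on $(H/H')\ten W$. Both $\varpi\circ r'(z)$ and $r''(z)\circ\varpi$ intertwine $\Delta_z$ with $\Delta_z^\op$. Their source is generated by its top vector, by Corollary~\ref{cor:dense}\,\ref{d:R}, and the top weight space of their target is a line. So the first map is a multiple of the second, which is nonzero. This proves $(**)$.

By $(**)$, $r(z)$ preserves every $V_p\ten W$, so $\rho_\pm(z)$ are defined. By Corollary~\ref{cor:dense}\,\ref{d:R}, for all but finitely many $b\in\kk^\times$ the image of $U$ on $H=V\ten V(b)$ is $A_V\ten A_V$. For such $b$, $H$ is a highest weight module. The operator
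\[
r'(z)=r(z)_{13}\,r(z/b)_{23}
\]
solves \eqref{eq:Rint} on $H\ten W$.

Put $H_{p,p'}=V_p\ten V_{p'}(b)$ and consider the subquotient
\[
Q=\frac{H_{s,t}+H_{t,s}}{H_{s-1,t}+H_{s,t-1}+H_{t-1,s}+H_{t,s-1}}.
\]
Since $s\neq t$, it is the direct sum of the images of $H_{s,t}$ and $H_{t,s}$. Both are isomorphic to $L\ten L(b)$, where $L=V_s/V_{s-1}$. The top weight space of $Q\ten W$ is two-dimensional, and $r'(z)$ acts on its two summands by
\[
\rho_+(z)\rho_-(z/b)\qquad\text{and}\qquad\rho_-(z)\rho_+(z/b).
\]
Apply $(**)$ to the preimage of the diagonal submodule of $Q$. It shows that these two scalars are equal. Thus the power series $\rho_-(z)/\rho_+(z)$ is invariant under $z\mapsto z/b$ for infinitely many $b$. It is therefore constant, contrary to Lemma~\ref{lem:two}. \qed

\end{document}
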